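\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand{\epsilon}{\varepsilon}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\vN}{\operatorname{vN}}
\newcommand{\wt}{\operatorname{wt}}
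\newcommand{\ootimes}{\mathbin{\overline{\otimes}}}

\title[The rational closure]{The rational closure: free entropy dimension, $L^2$-Betti numbers and orbits of words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{rational closure, free field, free entropy dimension, $L^2$-Betti numbers, locally indicable group, primitive word}
\subjclass[2020]{46L54 (12E15, 20E05, 20J05)}

\begin{document}

\begin{abstract}
The free group factors are now known to be isomorphic, so a von Neumann algebra determines neither the free entropy dimension of its generators nor the $L^2$-Betti numbers of an underlying group. We show that the rational closure in the algebra of affiliated operators retains this information. The microstates free entropy dimension of an arbitrary tuple depends only on its rational closure, and the same holds for the non-microstates dimension of generators of group algebras. This answers, in these two forms, a question of Mai, Speicher and Yin. For virtually locally indicable groups, the rational closure determines the $L^2$-Betti numbers in every degree. If it is a skew field, its abstract algebra structure suffices. Finally, two tuples of words are equivalent under an automorphism of the free field only if they are equivalent under an automorphism of the free group.
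\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a finite tuple of selfadjoint operators in a tracial $W^\ast$-probability space $(\M,\tau)$. The algebra $\C\langle X\rangle$ has two natural enlargements:
\begin{itemize}
\item the von Neumann algebra $\vN(X)$, which is obtained by taking limits;
\item the rational closure $\cR(X)$, which is obtained by inverting, among affiliated operators, all matrices over $\C\langle X\rangle$ that can be inverted there.
\end{itemize}
Likewise a countable group $G$ gives $L(G)$ and $\cR(G)$.

It was long hoped that Voiculescu's free entropy dimension, and with it the $L^2$-Betti numbers \cite{CS05}, would be invariants of the first enlargement. This has turned out to be false, since $L(\FF_2)\cong L(\FF_3)$ \cite{OAI26}. Passing to $C^\ast$-algebras does not help \cite{Shl26a}, and for finitely generated groups not even the vanishing of the first $L^2$-Betti number is determined by $L(G)$ \cite{Shl26b}. The factor also forgets which words are generators: some automorphism of $L(\FF_2)$ sends $x_1$ to the commutator $x_1x_2x_1^{-1}x_2^{-1}$; see \cite{Shl26a}.

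Mai, Speicher and Yin \cite{MSY18} proposed to put such questions to the second enlargement. They proved that $\cR(X)$ is the free field whenever the non-microstates dimension $\delta^\ast(X)$ is maximal, in analogy with Linnell's theorem \cite{Lin93} that $\cR(\FF_n)$ is the free field. They asked whether free entropy dimension remains an invariant of the rational closure when it is not maximal. We show that each of the three pieces of information above survives in the rational closure.

Recall that a group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. We call two rational closures \emph{tracially isomorphic} if a trace-preserving $\ast$-isomorphism of the von Neumann algebras carries one onto the other.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item Let $X,Y$ be finite selfadjoint tuples in $(\M,\tau)$ with $\cR(X)=\cR(Y)$. Then their microstates free entropy dimensions agree, $\delta_0(X)=\delta_0(Y)$. If $\C\langle X\rangle$ and $\C\langle Y\rangle$ are group algebras with their canonical traces, then also $\delta^\ast(X)=\delta^\ast(Y)$.
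\item Let $G,H$ be countable virtually locally indicable groups. Suppose that $\cR(G)$ and $\cR(H)$ are tracially isomorphic, or that they are skew fields which are isomorphic as $\C$-algebras. Then
$$\beta^{(2)}_n(G)=\beta^{(2)}_n(H)\qquad\text{for all $n\geq0$}.$$
\item For every $\C$-algebra automorphism $\alpha$ of the free field $\cR(\FF_n)$ there is an automorphism $\theta$ of the group $\FF_n$ such that
$$\theta(w)=\alpha(w)\qquad\text{for all $w\in\FF_n$ with $\alpha(w)\in\FF_n$}.$$
\end{enumerate}
\end{theorem}

Part (i) requires neither the Atiyah property nor any control of small singular values. It extends Voiculescu's theorem \cite{Voi98} that $\delta_0(X)$ depends only on $\C\langle X\rangle$. The proof rests on the fact that matrices of small rank carry little entropy, which is also exploited by Jung \cite{Jun16}.

Part (ii) is an analogue of Gaboriau's theorem \cite{Gab02} on orbit equivalence. It needs no finiteness condition on the groups. For von Neumann algebras it fails in every positive degree: the $n$-fold direct products $(\FF_2)^n$ and $(\FF_3)^n$ have isomorphic factors, while their $n$-th $L^2$-Betti numbers are $1$ and $2^n$. Our proof uses a flatness theorem, obtained by induction on the complexity of rational expressions. This kind of induction goes back to Hughes \cite{Hug70} and was developed in \cite{DHS04,JL20}. The closest earlier rigidity result known to us is that of Farkas, Schofield, Snider and Stafford \cite{FSSS82}, who showed that finitely generated torsion-free nilpotent groups are distinguished by their skew fields.

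Part (iii) says, in particular, that a word is a free generator of the free field only if it is primitive in the free group. The proof uses Fox calculus \cite{Fox53} in the spirit of Birman's inverse function theorem \cite{Bir73}.

The theorem has limits. We make no claim about $\delta^\ast$ for arbitrary tuples, nor about the higher $L^2$-Betti numbers of arbitrary groups.

In Section \ref{sec:entropy} we prove part (i). Section \ref{sec:flat} contains the flatness theorem, from which part (ii) is deduced in Section \ref{sec:betti}. Part (iii) is proved in Section \ref{sec:words}.

\section{Rational closure and free entropy dimension}\label{sec:entropy}

\subsection{Preliminaries}

Let $\A$ be the $\ast$-algebra of closed densely defined operators affiliated with $\M$. The \emph{rank} of a matrix over $\A$ is the unnormalized trace of its range projection. The \emph{rational closure} of a unital subalgebra of $\A$ consists of the entries of the inverses of those square matrices over the subalgebra which are invertible over $\A$. It is an algebra. If it is a skew field, then it is the skew field generated by the subalgebra; see \cite[Section 5.4]{MSY18}.

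We use Jung's description \cite{Jun03} of $\delta_0$. Fix $L$ larger than the norms of all operators under consideration. Let $\Gamma(X;m,k,\gamma)$ be the set of tuples of selfadjoint $k\times k$ matrices of norm at most $L$ whose moments of order at most $m$ are within $\gamma$ of those of $X$. The distance between two tuples is the maximum of the normalized $2$-norms of the differences of their entries. Denote by $K_\epsilon(\Gamma)$ the least number of sets of diameter at most $\epsilon$ that cover $\Gamma$. Then
$$\delta_0(X)=\limsup_{\epsilon\searrow0}\frac{\mathbb K_\epsilon(X)}{|\log\epsilon|},\qquad
\mathbb K_\epsilon(X):=\inf_{m,\gamma}\limsup_{k\to\infty}\frac{\log K_\epsilon(\Gamma(X;m,k,\gamma))}{k^2}.$$
We also recall from \cite{Voi96,Voi98} that
\begin{equation}\label{eq:monotone}
\delta_0(X)\leq\delta_0(X,y)\qquad\text{for $y=y^\ast\in\vN(X)$}.
\end{equation}

\subsection{The microstates dimension}

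A bounded rational function need not be Lipschitz. It is, however, Lipschitz up to an error of small rank.

\begin{lemma}\label{lem:Lipschitz}
Let $y=y^\ast\in\cR(X)$ be bounded and let $\eta>0$. There is $C>0$ with the following property. For every $\epsilon>0$ there are $m,\gamma$ such that, for all $k$ and all $(A,B),(A',B')\in\Gamma(X,y;m,k,\gamma)$ with $\|A-A'\|_2\leq\epsilon$, some $F\in M_k(\C)$ satisfies
$$\rank F\leq\eta k,\qquad \|F\|\leq2L,\qquad \|B-B'-F\|_2\leq C\epsilon.$$
\end{lemma}

\begin{proof}
Write $y=uP^{-1}v$, where $P$ is a square matrix over $\C\langle X\rangle$ and $u,v$ are a scalar row and a scalar column. Cutting with a spectral projection of $|P^{-1}|$, we get $P^{-1}=T+T'$ with $T$ bounded and $\rank T'<\eta/2$.

Let $\sigma,\sigma'$ be trace-preserving embeddings of $\vN(X)$ into a tracial $W^\ast$-probability space. They extend to affiliated operators, and
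$$\sigma(y)-\sigma'(y)=u\,\sigma(P^{-1})\big(\sigma'(P)-\sigma(P)\big)\sigma'(P^{-1})\,v=a+f,$$
where $a:=u\sigma(T)(\sigma'(P)-\sigma(P))\sigma'(T)v$ and $\rank f\leq2\rank T'<\eta$. Polynomials are Lipschitz for the $2$-norm on norm bounded sets. Hence $\|a\|_2\leq C_0\|\sigma(X)-\sigma'(X)\|_2$, with $C_0$ independent of $\sigma,\sigma'$. The kernel projection $q$ of $f$ thus satisfies
\begin{equation}\label{eq:cut}
\tau(q)>1-\eta,\qquad \|(\sigma(y)-\sigma'(y))q\|_2\leq C_0\|\sigma(X)-\sigma'(X)\|_2.
\end{equation}

Put $C:=C_0+1$ and suppose that the assertion fails for some $\epsilon$. For $m=j$ and $\gamma=1/j$, choose a counterexample $(A_j,B_j),(A_j',B_j')$ of size $k_j$. These two sequences define embeddings $\sigma,\sigma'$ of $\vN(X,y)=\vN(X)$ into a tracial ultraproduct of the algebras $M_{k_j}(\C)$. Lift the projection $q$ of \eqref{eq:cut} to projections $q_j$. Then $F:=(B_j-B_j')(1-q_j)$ has the required properties for all $j$ in a member of the ultrafilter, which is a contradiction.
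\end{proof}

\begin{theorem}\label{thm:delta0}
If $Y$ is a finite tuple of bounded selfadjoint elements of $\cR(X)$, then $\delta_0(X,Y)=\delta_0(X)$. In particular, $\cR(X)=\cR(Y)$ implies $\delta_0(X)=\delta_0(Y)$.
\end{theorem}

\begin{proof}
By induction it suffices to adjoin a single element $y$. Fix $0<\eta<1$, take $C$ from Lemma \ref{lem:Lipschitz}, and let $0<\epsilon<4L$.

Put $r:=\lfloor\eta k\rfloor$. A matrix of rank at most $r$ and norm at most $2L$ has the form $2LF_1F_2$, with contractions $F_1\in M_{k,r}(\C)$ and $F_2\in M_{r,k}(\C)$. The unit ball of a real normed space of dimension $d$ has a $\delta$-net of size at most $(3/\delta)^d$ for $\delta\leq1$. Taking $\delta=\epsilon/(4L)$, we find that these matrices admit an $\epsilon$-net $\mathcal N$ with
$$|\mathcal N|\leq(12L/\epsilon)^{4\eta k^2}.$$

Let $m,\gamma$ be at least as restrictive as in Lemma \ref{lem:Lipschitz}. Take a subset of $\Gamma(X;m,k,\gamma)$ of diameter at most $\epsilon$ whose preimage in $\Gamma(X,y;m,k,\gamma)$ is non-empty, and fix $(A',B')$ in this preimage. For every other point $(A,B)$ of the preimage, $B$ is within $(C+1)\epsilon$ of $B'+\mathcal N$. So the preimage is covered by $|\mathcal N|$ sets of diameter at most $2(C+1)\epsilon$. It follows that
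$$\mathbb K_{2(C+1)\epsilon}(X,y)\leq\mathbb K_\epsilon(X)+4\eta\log(12L/\epsilon).$$
Since $C$ does not depend on $\epsilon$, this gives $\delta_0(X,y)\leq\delta_0(X)+4\eta$. Let $\eta\searrow0$ and use \eqref{eq:monotone}.
\end{proof}

Together with \eqref{eq:monotone} this has the following one-sided consequence.

\begin{corollary}
If a finite tuple $Y$ of bounded selfadjoint elements of $\cR(X)$ generates $\vN(X)$, then $\delta_0(Y)\leq\delta_0(X)$.
\end{corollary}

Thus, although the factor generated by $n\geq2$ free semicircular elements is also generated by $n+1$ of them, the latter cannot all be rational functions of the former.

\begin{remark}
For general tuples, an abstract isomorphism of rational closures is not enough. By \cite{JNVWY20} there is an $n$-tuple $X$ without microstates. Let $S$ be a free semicircular $n$-tuple which is free from $X$. For small $t>0$, the tuple $X+tS$ still has no microstates, so $\delta_0(X+tS)=-\infty$, whereas $\delta_0(S)=n$. Both tuples have finite free Fisher information, so both generate the free field by \cite{MSY18}.
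\end{remark}

\subsection{The non-microstates dimension}

Suppose that $\M=\vN(X_1,\dots,X_n)$. Connes and Shlyakhtenko \cite{CS05} defined
$$\Delta(X):=n-\dim_{\M\ootimes\M^\op}\overline{\Big\{(T_1,\dots,T_n)\Bigm|\sum_j[T_j,JX_jJ]=0\Big\}},$$
where the $T_j$ are finite rank operators on $L^2(\M,\tau)$, $J$ is Tomita's conjugation, and the closure is taken in the Hilbert--Schmidt norm. They proved that $\delta^\ast(X)\leq\Delta(X)$. Mineyev and Shlyakhtenko \cite{MS05} proved that
\begin{equation}\label{eq:MS}
\delta^\ast(Y)=\beta^{(2)}_1(H)-\beta^{(2)}_0(H)+1\qquad\text{if $\C\langle Y\rangle=\C H$}.
\end{equation}
The next proposition completes the proof of Theorem \ref{thm:main} (i).

\begin{proposition}
If $\cR(X)=\cR(Y)$, then $\Delta(X)=\Delta(Y)$. If both tuples generate group algebras, then $\delta^\ast(X)=\delta^\ast(Y)$.
\end{proposition}

\begin{proof}
We may assume that $\M=\vN(X)=\vN(Y)$. Let $\U$ be the algebra of operators affiliated with $\M\ootimes\M^\op$. It contains the algebraic tensor product $S:=\A\otimes\A^\op$. Put $da:=a\otimes1-1\otimes a$, and let $\Omega$ be the left ideal of $S$ generated by the $dX_j$.

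Identify the finite rank operators with $L^2(\M,\tau)\otimes L^2(\M,\tau)\subseteq S$. The equation in the definition of $\Delta$ then reads $\sum_jT_j\,dX_j=0$. Any solution in $S^n$ becomes a solution in $(\M\otimes\M^\op)^n$ after left multiplication by a suitable invertible element $a\otimes b$. Hence
$$\Delta(X)=\dim_\U(\U\otimes_S\Omega).$$
Since $d$ is a derivation, $\Omega$ contains $da$ for all $a\in\C\langle X\rangle$. The entrywise formula $d(P^{-1})=-P^{-1}\cdot dP\cdot P^{-1}$ extends this to all $a\in\cR(X)$. So $\Omega$, and therefore $\Delta(X)$, depends only on $\cR(X)$.

If $\C\langle Y\rangle=\C H$, let $H$ act through $h\mapsto h\otimes h^{-1}$. Then $\Omega$ is generated by the elements $h\otimes h^{-1}-1$, so it is a quotient of $S\otimes_{\C H}I_H$, where $I_H$ is the augmentation ideal. The exact sequence
$$0\to H_1(H;\U)\to\U\otimes_{\C H}I_H\to\U\to H_0(H;\U)\to0$$
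and \eqref{eq:MS} give $\Delta(Y)\leq\delta^\ast(Y)$. Thus $\delta^\ast(X)\leq\Delta(X)=\Delta(Y)\leq\delta^\ast(Y)$, and we conclude by symmetry.
\end{proof}

\section{A flatness theorem for locally indicable groups}\label{sec:flat}

The preceding argument concerns only the generators of a group algebra. To reach higher degrees, we have to carry a whole resolution over to the rational closure.

\subsection{Preliminaries and statement}

For a countable group $G$, let $\U(G)$ be the algebra of operators affiliated with $L(G)$, and let $\cR(G)$ be the rational closure of $\C G$ in $\U(G)$. We need two facts.
\begin{itemize}
\item If $G$ is locally indicable, then $\cR(G)$ is a skew field. This is the theorem of Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL20}.
\item If $K\leq G$ and the cosets $Kg_1,\dots,Kg_r$ are distinct, then
\begin{equation}\label{eq:cosets}
\text{the sum $\U(K)g_1+\dots+\U(K)g_r$ is direct}.
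\end{equation}
Indeed, one clears denominators on the left and compares Fourier coefficients.
\end{itemize}
For a complex algebra $R$, we identify $R$-bimodules with left modules over $R^e:=R\otimes R^\op$. We write
$$\iota(u):=u\otimes u^{-1}\in R^e\qquad\text{for $u\in R^\times$}.$$
This defines an algebra homomorphism $\iota:\C G\to\cR(G)^e$.

\begin{theorem}\label{thm:flat}
If $G$ is locally indicable, then $\cR(G)^e$ is flat as a right $\C G$-module via $\iota$.
\end{theorem}

For the rest of this section $G$ is locally indicable, and we write $D_K:=\cR(K)$ for $K\leq G$. For a left $\C G$-module $V$, put
$$B_K(V):=D_K^e\otimes_{\C K}V.$$
This is the $D_K$-bimodule generated by the vector space $V$, subject to the relations $gvg^{-1}=g\cdot v$ for $g\in K$ and $v\in V$. We make
$$A_K(V):=D_K\oplus B_K(V)$$
into an algebra by declaring the product of any two elements of $B_K(V)$ to be zero. The construction is functorial in $V$ and in the subgroup $K$.

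\begin{lemma}\label{lem:regular}
For $K\leq L\leq G$, the map $A_K(\C G)\to A_L(\C G)$ is injective.
\end{lemma}

\begin{proof}
It suffices to treat $L=G$. A set of representatives $y$ of the cosets $Ky$ is a basis of $\C G$ over $\C K$. So $B_K(\C G)$ is a direct sum of copies of $D_K^e$. The copy with index $y$ is mapped to $B_G(\C G)=D_G^e$ by $a\otimes b\mapsto ay\otimes y^{-1}b$. Now apply \eqref{eq:cosets}.
\end{proof}

\subsection{Laurent expansions}

Let $\chi:K\to\Z$ be a surjective homomorphism with kernel $N$, and let $\chi(t)=1$. Conjugation by $t$ on $D_N$ and the action of $t$ on $V$ define an automorphism $\vartheta$ of $A_N(V)$. Let $A_N(V)((t))$ be the ring of series $\sum_{i\geq i_0}x_it^i$, where $tx=\vartheta(x)t$.

\begin{lemma}\label{lem:expansion}
There is an injective homomorphism
$$\Lambda:\ A_K(V)\to A_N(V)((t)),$$
natural in $V$, which is the identity on $D_N$, on $V$ and on $t$.
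\end{lemma}

\begin{proof}
By \eqref{eq:cosets}, the subring $O:=\sum_iD_Nt^i$ of $D_K$ is a skew Laurent polynomial ring over a skew field. It is thus a left and right Ore domain, and $D_K$ is its field of fractions. This embeds $D_K$ into $D_N((t))$. The map $V\to B_N(V)((t))$ carries the action of $K$ to conjugation, so it extends to a bimodule map on $B_K(V)$. These two maps define $\Lambda$.

Let $z\in B_K(V)$ satisfy $\Lambda(z)=0$. Taking common denominators, we find non-zero $p,q\in O$ such that $pzq$ is a finite sum of elements $avb$ with $a,b\in O$ and $v\in V$. Move all powers of $t$ to the right, using $tv=(t\cdot v)t$. This gives a finite sum $pzq=\sum_i\bar z_it^i$, where $\bar z_i$ is the image of some $z_i\in B_N(V)$. Now $\sum_iz_it^i=\Lambda(pzq)=0$. Hence all $z_i$ vanish, and so does $z$.
\end{proof}

\subsection{Weights of rational expressions}

Lemma \ref{lem:expansion} passes from $K$ to the smaller group $N$. We need a quantity which guarantees that this descent ends.

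Let $\oplus$ and $\odot$ denote the natural (Hessenberg) sum and product of ordinals. They are associative, commutative and distributive. The sum is strictly increasing in each argument, and so is the product when the other argument is non-zero. The ordinals below $\omega^{\omega^\beta}$ are closed under both operations.

\begin{definition}
An \emph{expression over $K$} is a formal expression built from leaves in $\C$, $V$ and $K$ by sums, products and inverses. An inverse may be applied only to an expression which has no leaf in $V$ and whose value in $D_K$ is non-zero. Leaves have \emph{weight} $1$, and
\begin{gather*}
\wt(e+f):=\wt(e)\oplus\wt(f),\qquad \wt(ef):=\wt(e)\odot\wt(f),\\
\wt(e^{-1}):=\omega^{\omega^{\wt(e)}}.
\end{gather*}
Every $x\in A_K(V)$ is the value of an expression. For $x\neq0$, let $\wt_K(x)$ be the least weight of such an expression, and put $\wt_K(0):=0$.
\end{definition}

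The three rules hold for $\wt_K$ as inequalities, the last one for non-zero elements of $D_K$. For that rule, note that in an expression with value in $D_K$ we may replace all leaves from $V$ by the scalar $0$. Note also that $\vartheta$ preserves $\wt_N$.

Given $\chi$ as above, we define \emph{homogeneous} expressions recursively. Leaves in $\C$ or $V$ have degree $0$, and a leaf $g\in K$ has degree $\chi(g)$. Products and inverses of homogeneous expressions are homogeneous, of the evident degree. A sum is homogeneous if both summands are homogeneous of the same degree. The expansion of a homogeneous expression is concentrated in its degree.

\begin{lemma}\label{lem:weights}
Let $x$ be the value of an expression $e$ over $K$, and let $\Lambda(x)=\sum_ix_it^i$.
\begin{enumerate}
\item For every finite set $I\subset\Z$, we have $\bigoplus_{i\in I}\wt_N(x_i)\leq\wt(e)$.
\item If $\wt_N(x_i)=\wt(e)$, then $e$ is homogeneous of degree $i$.
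\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the construction of $e$. Both statements are clear for leaves. Suppose that they hold for $e_1$ and $e_2$, with expansions $\sum y_kt^k$ and $\sum z_lt^l$.

Let $e=e_1+e_2$. Then $x_i=y_i+z_i$, which gives (i). The equality in (ii) forces $\wt_N(y_i)=\wt(e_1)$ and $\wt_N(z_i)=\wt(e_2)$. So both summands are homogeneous of degree $i$.

Let $e=e_1e_2$, so that $x_i=\sum_{k+l=i}y_k\vartheta^k(z_l)$. Let $Z$ be the finite set of pairs $(k,l)$ with $k+l\in I$ and $y_k\neq0\neq z_l$. Denote its two projections by $Z_1,Z_2$. Then
\begin{align*}
\bigoplus_{i\in I}\wt_N(x_i)&\leq\bigoplus_{(k,l)\in Z}\wt_N(y_k)\odot\wt_N(z_l)\\
&\leq\Big(\bigoplus_{k\in Z_1}\wt_N(y_k)\Big)\odot\Big(\bigoplus_{l\in Z_2}\wt_N(z_l)\Big)\leq\wt(e_1)\odot\wt(e_2),
\end{align*}
which is (i). Suppose that equality holds throughout for $I=\{i\}$. Then $Z$ is non-empty and equal to $Z_1\times Z_2$. Since $k+l=i$ on $Z$, it consists of a single pair $(k,l)$. Moreover $\wt_N(y_k)=\wt(e_1)$ and $\wt_N(z_l)=\wt(e_2)$. This gives (ii).

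Finally, let $e=e_1^{-1}$, and let $y_n\in D_N$ be the first non-zero coefficient of the expansion of $e_1$. If $e_1$ is homogeneous, then so is $e$, and its only non-zero coefficient is $x_{-n}=\vartheta^{-n}(y_n^{-1})$. Both statements follow. Otherwise $\wt_N(y_k)<\wt(e_1)$ for all $k$. Then $y_n^{-1}$ and all $y_k$ have weight less than $\omega^{\omega^{\wt(e_1)}}=\wt(e)$. By the geometric series, every $x_i$ is a polynomial in images of these elements under powers of $\vartheta$. The ordinals below $\wt(e)$ are closed under $\oplus$ and $\odot$. So (i) holds with strict inequality, and (ii) is vacuous.
\end{proof}

To make the weight drop, we must be able to rule out homogeneity. Call an expression \emph{reduced} if it is built from leaves in $\C$ and $V$ by the operations
$$ef,\qquad e^{-1},\qquad e+fh\quad(h\in G).$$
The elements $h$ which occur are its \emph{labels}.

\begin{lemma}\label{lem:reduced}
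Let $L\leq G$.
\begin{enumerate}
\item For every expression $e$ over $L$, there are $g\in L$ and a reduced expression $e'$ over $L$ of the same weight such that $e$ and $e'g$ have the same value.
\item If a reduced expression is homogeneous with respect to $\chi$, then its degree is $0$ and $\chi$ vanishes on its labels.
\end{enumerate}
\end{lemma}

\begin{proof}
For a reduced expression $f$, let ${}^gf$ be obtained by replacing each leaf $v\in V$ by $g\cdot v$ and each label $h$ by $ghg^{-1}$. It is reduced, has the same weight as $f$, and has the value of $gfg^{-1}$. A leaf $g\in L$ can be written as $1\cdot g$. Now (i) follows inductively from the identities of values
\begin{gather*}
eg+fh=(e+f(hg^{-1}))g,\qquad (eg)(fh)=(e\,{}^g\!f)gh,\\
(eg)^{-1}=\big({}^{g^{-1}}e\big)^{-1}g^{-1}.
\end{gather*}
Statement (ii) also follows by induction. The only case to note is a homogeneous sum $e+fh$. Here $e$ and $f$ have degree $0$, so $\chi(h)=0$.
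\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}

Let $V$ be a left ideal of $\C G$. We claim that
$$A_L(V)\to A_L(\C G)\quad\text{is injective for every $L\leq G$}.$$
For $L=G$, this says that $D_G^e\otimes_{\C G}V\to D_G^e$ is injective, which is the ideal criterion for flatness.

Suppose that the claim is false. Among all subgroups $L$ and all non-zero elements $x$ of the corresponding kernels, choose a pair with $\wt_L(x)$ minimal. By Lemma \ref{lem:reduced}, after multiplying $x$ by an element of $L$ we may assume that it is the value of a reduced expression $e$ of weight $\wt_L(x)$. Let $K\leq L$ be generated by the finitely many labels of $e$, and let $x'$ be the value of $e$ in $A_K(V)$. Then $x'\neq0$, since it maps to $x$. By Lemma \ref{lem:regular}, its image in $A_K(\C G)$ is zero.

For the trivial group, the map in the claim is the inclusion $\C\oplus V\subseteq\C\oplus\C G$. Hence $K$ is non-trivial, and there is a surjective homomorphism $\chi:K\to\Z$. Let $N$ be its kernel and write $\Lambda(x')=\sum_ix_it^i$. The labels generate $K$, so $e$ is not homogeneous by Lemma \ref{lem:reduced}. Thus Lemma \ref{lem:weights} gives $\wt_N(x_i)<\wt_L(x)$ for every $i$. By naturality of $\Lambda$, each $x_i$ has zero image in $A_N(\C G)$. Minimality forces all $x_i$ to vanish. This contradicts the injectivity of $\Lambda$. \qed

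\section{Applications to $L^2$-Betti numbers}\label{sec:betti}

We use L\"uck's dimension function for modules over $\U(G)$, in terms of which $\beta_n^{(2)}(G)=\dim_{\U(G)}H_n(G;\U(G))$. Induction from a subgroup is exact and preserves dimension. Restriction to a subgroup of finite index multiplies dimension by the index. See \cite[Chapters 6 and 8]{Luc02}.

\subsection{An intrinsic formula}

Suppose that $G_0$ is a normal subgroup of finite index in $G$ and that $\cR(G_0)$ is a skew field. Then
\begin{equation}\label{eq:finite-index}
\cR(G)=\bigoplus_{g\in G_0\backslash G}\cR(G_0)g.
\end{equation}
Indeed, the right hand side is a subalgebra of $\cR(G)$ containing $\C G$. It has finite dimension over $\cR(G_0)$, so any square matrix over it which is not a zero divisor is invertible over it.

By Maschke's theorem, $\cR(G)$ is semisimple. Since $\U(G)=\U(G_0)\otimes_{\cR(G_0)}\cR(G)$, every left $\cR(G)$-module $T$ satisfies
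\begin{equation}\label{eq:dimension}
\dim T:=\dim_{\U(G)}\big(\U(G)\otimes_{\cR(G)}T\big)=\frac{\dim_{\cR(G_0)}T}{[G:G_0]}.
\end{equation}

By means of $g\mapsto g^{-1}$, we identify $L(G)^\op$ with $L(G)$ and $\cR(G)^\op$ with $\cR(G)$. Then $\cR(G)^e\subseteq\cR(G\times G)\subseteq\U(G\times G)$, and $\iota$ becomes the diagonal embedding of $G$.

\begin{theorem}\label{thm:formula}
Let $G$ be virtually locally indicable and put $R:=\cR(G)$. Then, for all $n\geq0$,
$$\beta_n^{(2)}(G)=\dim_{\U(G\times G)}\Tor_n^{R^e}\big(\U(G\times G),R\big)=\dim\Tor_n^{R^e}\big(\cR(G\times G),R\big).$$
\end{theorem}

\begin{proof}
Let $G_0$ be a locally indicable normal subgroup of finite index. By \eqref{eq:finite-index}, $R^e$ is free as a right $\cR(G_0)^e$-module. It is therefore flat over $\C G_0$, by Theorem \ref{thm:flat}. The transfer exhibits $\Tor^{\C G}_1$ as a direct summand of $\Tor^{\C G_0}_1$, so $R^e$ is flat over $\C G$.

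The canonical generator of the bimodule $R^e\otimes_{\C G}\C$ commutes with $G$. It then commutes with the skew field generated by $\C G_0$, and hence with all of $R$. So multiplication gives an isomorphism $R^e\otimes_{\C G}\C\cong R$.

Consequently, if $P_\ast$ is a free resolution of $\C$ over $\C G$, then $R^e\otimes_{\C G}P_\ast$ is a free resolution of $R$ over $R^e$. This yields
$$\Tor_n^{R^e}\big(\U(G\times G),R\big)=H_n\big(G;\U(G\times G)\big)=\U(G\times G)\otimes_{\U(G)}H_n(G;\U(G)),$$
and the first formula follows. The second holds because $\U(G\times G)$ is flat over the semisimple ring $\cR(G\times G)$.
\end{proof}

The first formula involves only the inclusion of $R$ into the operators affiliated with $(L(G),\tau)$. This proves Theorem \ref{thm:main} (ii) for tracial isomorphisms.

\subsection{Abstract isomorphisms}

To dispense with the trace and the involution, we use the following two results.
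\begin{itemize}
\item If $\cR(G)$ is a skew field and $K$ is locally indicable, then $\cR(G\times K)$ is a skew field. This is a case of the stability of the strong Atiyah conjecture under extensions with locally indicable quotient \cite[Section 6]{JL20}.
\item Let $E$ be a skew field and let $K$ be locally indicable. A skew field which contains the group ring $E[K]$ and is generated by it is called \emph{Hughes-free} if the following holds: whenever $N\rtimes\langle t\rangle\leq K$ is finitely generated, with $t\neq1$, the powers of $t$ are linearly independent over the skew field generated by $E[N]$. Any two Hughes-free skew fields are isomorphic over $E[K]$ \cite{Hug70,DHS04}.
\end{itemize}

\begin{lemma}\label{lem:Hughes}
Let $G,H,K$ be virtually locally indicable, and let $\Phi:\cR(H)\to\cR(G)$ be a $\C$-algebra isomorphism of skew fields. Then $\Phi\otimes\id_{\cR(K)}$ extends to an isomorphism $\cR(H\times K)\to\cR(G\times K)$ which preserves the dimension \eqref{eq:dimension}.
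\end{lemma}

\begin{proof}
Use $\Phi$ to identify $\cR(H)$ with $E:=\cR(G)$. Let $K_0$ be a locally indicable normal subgroup of finite index in $K$. Both $\cR(H\times K_0)$ and $\cR(G\times K_0)$ are skew fields generated by $E[K_0]$. They are Hughes-free by \eqref{eq:cosets}, and hence isomorphic over $E[K_0]$.

This isomorphism commutes with conjugation by $K$, since it does so on $E[K_0]$. By \eqref{eq:finite-index}, it therefore extends to an isomorphism $\cR(H\times K)\to\cR(G\times K)$ which is the identity on $K$, and thus on $\cR(K)$. Formula \eqref{eq:dimension}, applied to the subgroups $H\times K_0$ and $G\times K_0$, shows that dimensions are preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
It remains to treat an isomorphism $\Phi:\cR(H)\to\cR(G)$ of skew fields. Apply Lemma \ref{lem:Hughes} to $\Phi$ in the first factor, and then to $\Phi^\op$ in the second. We obtain dimension-preserving isomorphisms
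$$\cR(H\times H)\to\cR(G\times H)\to\cR(G\times G),$$
whose composition extends $\Phi\otimes\Phi^\op:\cR(H)^e\to\cR(G)^e$. Now use the second formula in Theorem \ref{thm:formula}.
\end{proof}

Torsion-free virtually compact special groups are virtually locally indicable, and their rational closures are skew fields by \cite{Sch14}. So among these groups the abstract skew field determines all $L^2$-Betti numbers, and hence the Euler characteristic. It need not determine the group, or even its first integral homology.

\begin{example}
Let $G$ and $H$ be the semidirect products $\Z^2\rtimes\Z$ in which the generator of $\Z$ acts on a multiplicative basis by $(a,b)\mapsto(a,b^{-1})$ and by $(a,b)\mapsto(b,a)$, respectively. Their abelianizations are $\Z^2\oplus\Z/2$ and $\Z^2$. Their rational closures are the fields of fractions of skew Laurent polynomial rings over $\C(a,b)$. In the coordinates $(a,\frac{b-1}{b+1})$ and $(a+b,a-b)$, respectively, both twisting automorphisms become $(r,s)\mapsto(r,-s)$. Hence $\cR(G)\cong\cR(H)$.
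\end{example}

\section{Orbits of words in the free field}\label{sec:words}

Let $F=\FF_n$ be free on $x_1,\dots,x_n$, and let $D:=\cR(F)$ be the free field. Every automorphism of $F$ extends to $D$. There are many other automorphisms, for instance those given by $x_1\mapsto1+x_1$ or by $x_1\mapsto x_1+x_2$.

\subsection{A projection onto the group algebra}

Fix a bi-invariant total order on $F$. The series $a=\sum_ga_gg$ with well-ordered support form the Malcev--Neumann skew field $\C((F))$. By Lewin's theorem \cite{Lew74}, $D$ embeds into it over $\C F$. Sending a non-zero series to the least element of its support defines a homomorphism
$$\lambda:\ D^\times\to F,$$
which is the identity on $F$. We define a linear map
$$\mathbb E:\ D^e\to\C F,\qquad \mathbb E(a\otimes b):=\sum_{g\in F}a_g\,b_{g^{-1}}\,g.$$
The sum is finite, because its support is well-ordered both for the order and for its reverse.

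\begin{lemma}\label{lem:E}
For $c\in\C F$, $s\in D^e$ and $u\in D^\times$, we have
$$\mathbb E(\iota(c)s)=c\,\mathbb E(s)\qquad\text{and}\qquad \mathbb E(u\otimes u^{-1})=\lambda(u).$$
Here $\iota$ is the linear extension to $\C F$ of $g\mapsto g\otimes g^{-1}$.
\end{lemma}

\begin{proof}
For $h\in F$ we have
$$\mathbb E(ha\otimes bh^{-1})=\sum_ga_{h^{-1}g}\,b_{g^{-1}h}\,g=h\,\mathbb E(a\otimes b),$$
which gives the first formula. If $u_g(u^{-1})_{g^{-1}}\neq0$, then $g\geq\lambda(u)$ and $g^{-1}\geq\lambda(u)^{-1}$, so $g=\lambda(u)$. The leading coefficients of $u$ and $u^{-1}$ have product $1$, which gives the second formula.
\end{proof}

\subsection{Fox derivatives}

For $w\in F$, let $\partial w=(\partial_1w,\dots,\partial_nw)$ be the row of Fox derivatives. It is determined by
$$w-1=\sum_j(\partial_jw)(x_j-1),\qquad \partial_jw\in\C F.$$
For a homomorphism $\psi$ between free groups we have the chain rule
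$$\partial(\psi(w))=\psi(\partial w)J_\psi,\qquad J_\psi:=\big(\partial_j\psi(x_i)\big)_{i,j}.$$

We need the relative form of Stallings' theorem on ends \cite{Swa77,DD89}. Let $K\leq A$ be finitely generated groups. Suppose that $U\subseteq A$ and its complement are infinite, that the symmetric difference of $U$ and $Ug$ is finite for all $g\in A$, and that $UK=U$. Then $A$ acts on a tree, with finite edge stabilizers and without a global fixed point, in such a way that $K$ fixes a vertex. If $A$ is free, this places $K$ in a proper free factor. The following consequence is well known.

\begin{lemma}\label{lem:filling}
Let $A$ be a free group of rank $k$, and let $K\leq A$ be contained in no proper free factor. If a column $c\in(\C A)^k$ satisfies $(\partial w)c=0$ for all $w\in K$, then $c=0$.
\end{lemma}

\begin{proof}
We may assume that $k\geq1$, so that $K$ is infinite. Each subgroup of $A$ lies in a smallest free factor, and chains of free factors have bounded length. So we may also assume that $K$ is finitely generated.

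The map $z(g):=(\partial g)c$ satisfies $z(hg)=z(h)+hz(g)$. Let $f(g)$ be the coefficient of the identity in $z(g)$. Then $f(hg)-f(h)$ is the coefficient of $h^{-1}$ in $z(g)$. Thus $U:=f^{-1}(0)$ differs from each $Ug$ by a finite set, satisfies $UK=U$, and contains $1$. If $c\neq0$, then $f$ is not constant. In that case $U$ and its complement are non-empty unions of cosets of $K$, and hence infinite. This contradicts the theorem just quoted.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (iii)}

The endomorphism $\lambda\circ\alpha$ of $F$ has the required values, but it need not be an automorphism. For $\alpha(x_j)=1+x_j$ it can even be trivial. We show that it can be corrected.

Consider the subgroups
$$K:=\{w\in F\mid\alpha(w)\in F\}\qquad\text{and}\qquad K':=\alpha(K).$$
Let $A$ and $A'$ be the smallest free factors containing them, of ranks $k$ and $k'$. After composing $\alpha$ on both sides with automorphisms of $F$, we may assume that
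$$A=\langle x_1,\dots,x_k\rangle\qquad\text{and}\qquad A'=\langle x_1,\dots,x_{k'}\rangle.$$
Put $\varphi:=\lambda\circ\alpha|_F$, and extend it linearly to $\C F$.

Tensor the Fox resolution $0\to(\C F)^n\to\C F\to\C\to0$ with $D^e$. As in the proof of Theorem \ref{thm:formula}, we see that the entries of the column
$$\xi:=(\iota(x_j)-1)_{j=1}^n$$
form a basis of the kernel of the multiplication $D^e\to D$ as a left $D^e$-module. The automorphism $\alpha^e:=\alpha\otimes\alpha$ preserves this kernel. So $\alpha^e(\xi)$ is also a basis, and $\xi=B\,\alpha^e(\xi)$ for some $B\in M_n(D^e)$.

For $w\in K$, we expand $\iota(\alpha(w))-1=\alpha^e(\iota(w)-1)$ in two ways:
$$\iota\big(\partial(\alpha(w))\big)\,\xi=\alpha^e(\iota(\partial w))\,\alpha^e(\xi).$$
Comparing coefficients gives $\alpha^e(\iota(\partial w))=\iota(\partial(\alpha(w)))B$. We apply $\mathbb E$ to each entry. Lemma \ref{lem:E} yields
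\begin{equation}\label{eq:key}
\varphi(\partial w)=\partial(\alpha(w))\,\mathbb E(B)\qquad\text{for all $w\in K$}.
\end{equation}

Let $p:F\to A'$ be the retraction that kills $x_j$ for $j>k'$, and put $\psi:=p\circ\varphi|_A:A\to A'$. Then $\psi=\alpha$ on $K$. For $w\in K$, the row $\partial w$ has entries in $\C A$ and vanishes beyond position $k$. Likewise $\partial(\alpha(w))$ has entries in $\C A'$ and vanishes beyond position $k'$. We drop these zeros and apply $p$ to \eqref{eq:key}. If $B_0$ denotes the upper left $k'\times k$ block of $p(\mathbb E(B))$, the result is
$$\psi(\partial w)=\partial(\alpha(w))\,B_0.$$
On the other hand, the chain rule gives $\partial(\alpha(w))=\psi(\partial w)J_\psi$. Hence
$$(\partial w')(B_0J_\psi-1)=0\qquad\text{for all $w'\in K'$}.$$
Since $K'$ lies in no proper free factor of $A'$, Lemma \ref{lem:filling} shows that $B_0J_\psi=1$.

The matrix $J_\psi$ sends the column $(x_j-1)_{j\leq k'}$ to $(\psi(x_i)-1)_{i\leq k}$. As it has a left inverse, the elements $\psi(x_i)-1$ generate the augmentation ideal of $\C A'$ as a left ideal. The quotient of $\C A'$ by the left ideal that they generate is $\C[A'/\psi(A)]$. So $\psi$ is surjective, and $k\geq k'$. The same argument for $\alpha^{-1}$ gives $k'\geq k$. Free groups of finite rank are Hopfian, so $\psi$ is an automorphism of $A=A'$. Extending it by $\theta(x_j):=x_j$ for $j>k$, we obtain the required automorphism $\theta$ of $F$. \qed

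\begin{corollary}
Two finite tuples of elements of $\FF_n$ lie in the same orbit of the $\C$-algebra automorphisms of the free field if and only if they lie in the same orbit of $\operatorname{Aut}(\FF_n)$. This can be decided by Whitehead's algorithm \cite{Whi36}. In particular, a tuple of words extends to a free generating tuple of the free field if and only if it extends to a basis of $\FF_n$.
\end{corollary}

It follows that no automorphism of $L(\FF_2)$ which sends $x_1$ to the commutator can carry $\cR(\FF_2)$ onto itself.

\end{document}
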